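# A short proof of the Hohm–Kupriyanov–Lüst–Traube theorem on 3-term L∞ algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohm, Kupriyanov, Lüst and Traube proved that an antisymmetric bracket on $V$ extends to an explicit L∞ structure on $\ker D\to U\xrightarrow{D}V$ whenever $\operatorname{Im}D$ is an ideal containing all Jacobiators. We write the Chevalley–Eilenberg differential of this structure in closed form and show in four one-line steps that it squares to zero. The proof uses no induction and no case-by-case check of higher Jacobi identities. It works in any dimension and gives the original brackets for every choice of the auxiliary maps.

## 1. The theorem and its known proofs

Vector spaces are over a field $\Bbbk$ of characteristic zero and may have any dimension. An *L∞ structure* on a graded vector space $X$ is a family of graded antisymmetric $k$-linear brackets $\ell_k$ of degree $k-2$, for $k\ge1$, such that all the maps

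$$
J_n(x_1,\dots,x_n)=\sum_{i+j=n+1}(-1)^{i(j-1)}\sum_\sigma\chi(\sigma)\,
\ell_j\big(\ell_i(x_{\sigma(1)},\dots,x_{\sigma(i)}),x_{\sigma(i+1)},\dots,x_{\sigma(n)}\big)
$$

vanish. Here $\sigma$ runs over the $(i,n-i)$-unshuffles, and $\chi(\sigma)$ is the sign of $\sigma$ times its Koszul sign. These are the conventions of [1].

Let $V$ carry an antisymmetric bilinear bracket, and put

$$\operatorname{Jac}(u,v,w)=[[u,v],w]+[[v,w],u]+[[w,u],v].$$

Let $D:U\to V$ be a linear map such that

$$[\operatorname{Im}D,V]\subset\operatorname{Im}D,\qquad \operatorname{Jac}(V,V,V)\subset\operatorname{Im}D.$$

Equivalently, there are a bilinear map $U\times V\to U$, written $\alpha\cdot v$, and an antisymmetric trilinear map $f:V^3\to U$ with

$$
D(\alpha\cdot v)=[D\alpha,v],\qquad Df=\operatorname{Jac}. \tag{1}
$$

In [1], $\alpha\cdot v$ is written $v(\alpha)$.

**Theorem** ([1, Theorem 2]). *Let $X_0=V$, $X_1=U$ and $X_2=\ker D$. For every choice of maps satisfying (1), the following brackets take values in the appropriate $X_j$ and define an L∞ structure on $X_0\oplus X_1\oplus X_2$:*

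$$
\begin{aligned}
&\ell_1(\alpha)=D\alpha,\qquad \ell_2(v,w)=[v,w],\\[2pt]
&\ell_1(\gamma)=\gamma\in X_1,\qquad \ell_2(\alpha,v)=\alpha\cdot v,\qquad \ell_3(u,v,w)=-f(u,v,w),\\[2pt]
&\ell_2(\gamma,v)=\gamma\cdot v,\qquad \ell_2(\alpha,\beta)=-\alpha\cdot D\beta-\beta\cdot D\alpha,\\[2pt]
&\ell_3(\alpha,v,w)=f(D\alpha,v,w)+\alpha\cdot[v,w]-(\alpha\cdot v)\cdot w+(\alpha\cdot w)\cdot v,\\[2pt]
&\ell_4(v_1,v_2,v_3,v_4)=\operatorname{Alt}\big(6f([v_1,v_2],v_3,v_4)-4f(v_1,v_2,v_3)\cdot v_4\big).
\end{aligned}\tag{2}
$$

*Here $u,v,w,v_i\in X_0$, $\alpha,\beta\in X_1$, $\gamma\in X_2$, and $\operatorname{Alt}$ is antisymmetrization with the factor $1/4!$. All other brackets follow by graded antisymmetry or vanish for degree reasons. In general $\ell_4\neq0$.*

### Previous proofs

The proof in [1] checks the relations one type of argument at a time. It treats ten cases with $2\le n\le5$, and shows separately that each of the last four brackets in (2) lands in $\ker D$. The calculation for $n=5$ is left to the reader.

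The existence of some L∞ extension also follows from an earlier theorem of Barnich, Fulp, Lada and Stasheff [2, Theorem 7], because $X$ is a resolution of the Lie algebra $V/\operatorname{Im}D$. The simplest earlier proof that I know is Barnich's version of that argument [3, §1.4]. After the standard translation of L∞ structures into square-zero coderivations, it has four parts:

1. an induction on degree to construct $\ell_2$;
2. a second induction to construct $\ell_3$;
3. an acyclicity lemma for coderivations, proved with a contracting homotopy;
4. a third induction, on arity, to remove the higher obstructions.

That argument covers resolutions of any length, which we do not treat. To obtain the formulas (2) from it, one must still carry out the recursion.

### What is new

The new contribution is the proof in Section 3. It starts from the dual form of the same standard translation. It replaces the three inductions and the acyclicity lemma by a closed formula and one identity, equation (7). A single use of the Leibniz rule then gives (2).

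The formula also gives an explicit isomorphism between the algebras obtained from different choices in (1). The existence of such an isomorphism was left as a question in a footnote of [1].

The tools are classical. Using the differential of one generator as another generator is the device behind the Weil algebra and Sullivan's contractible algebras [6]. Reading L∞ relations as Bianchi identities is standard in higher gauge theory; see [7].

## 2. The standard translation

Let $X=X_0\oplus X_1\oplus X_2$ have a homogeneous basis $(e_i)$. Take graded commuting variables $t^i$ of degree $|e_i|+1$. A *$p$-form with values in a vector space $W$* is a formal sum $\sum_m w_m\,m$, possibly infinite, over the monomials $m$ of degree $p$, with $w_m\in W$.

Multilinear maps act on forms as they do on ordinary vector-valued differential forms:

$$\mu(w_1m_1,\dots,w_km_k)=\mu(w_1,\dots,w_k)\,m_1\cdots m_k .$$

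Write

$$\sum_i e_it^i=a+b+c,$$

where $a$ is an $X_0$-valued 1-form, $b$ is an $X_1$-valued 2-form and $c$ is an $X_2$-valued 3-form.

A derivation $d$ of degree one is specified by freely choosing $da$, $db$, $dc$. These must be forms of degrees $2,3,4$ with values in $X_0,X_1,X_2$, respectively. The derivation acts on all forms through their monomials, and obeys the Leibniz rule

$$d\,\mu(y_1,\dots,y_k)=\sum_p(-1)^{\deg y_1+\dots+\deg y_{p-1}}\mu(y_1,\dots,dy_p,\dots,y_k).$$

When this rule is applied twice, the cross terms cancel:

$$d^2\mu(y_1,\dots,y_k)=\sum_p\mu(y_1,\dots,d^2y_p,\dots,y_k). \tag{3}$$

We use the usual Chevalley–Eilenberg form of the definition of an L∞ algebra [4, 5].

**Lemma.** *The equations*

$$
\begin{aligned}
da&=-\ell_1(b)-\tfrac12\ell_2(a,a),\\
db&=\ell_1(c)+\ell_2(b,a)-\tfrac16\ell_3(a,a,a),\\
dc&=-\ell_2(c,a)-\tfrac12\ell_2(b,b)+\tfrac12\ell_3(b,a,a)+\tfrac1{24}\ell_4(a,a,a,a)
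\end{aligned}\tag{4}
$$

*give a bijection between such derivations $d$ and families of graded antisymmetric brackets $\ell_k$ of degree $k-2$ on $X$. The brackets form an L∞ structure if and only if $d^2a=d^2b=d^2c=0$.*

The lemma is a change of notation and involves none of the hypotheses (1). The appendix proves it with these signs and in any dimension.

## 3. Proof of the theorem

Now $a$, $b$, $c$ take values in $V$, $U$, $\ker D$. In particular $Dc=0$. Define the $U$-valued 3-form

$$P=b\cdot a+\tfrac16 f(a,a,a). \tag{5}$$

The derivation we want is

$$
\boxed{\;da=-Db-\tfrac12[a,a],\qquad db=c+P,\qquad dc=-dP.\;} \tag{6}
$$

At first impose only the first two equations, and let $dc$ be arbitrary. Since $P$ is built from $a$ and $b$, the form $dP$ does not depend on the choice of $dc$.

We have $\operatorname{Jac}(a,a,a)=3[[a,a],a]$ and $d[a,a]=2[da,a]$. So the hypotheses (1) give

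$$
DP=\big[Db+\tfrac12[a,a],\,a\big]=-[da,a]=-\tfrac12\,d[a,a]. \tag{7}
$$

**Step 1.** By (7), $\;d^2a=-D(c+P)-\tfrac12d[a,a]=-Dc=0$.

**Step 2.** By (7), (3) and Step 1, $\;D(dP)=d(DP)=-\tfrac12d^2[a,a]=0$.

Thus $dP$ takes values in $\ker D$, and we may now set $dc=-dP$.

**Step 3.** $\;d^2b=dc+dP=0$.

**Step 4.** By (3) and Steps 1 and 3, $\;d^2c=-d^2P=0$.

By the lemma, $d$ defines an L∞ structure on $X$.

To read off its brackets, compare (6) with (4). The equations for $da$ and $db$ give the first two lines of (2). For $dc$, the Leibniz rule gives

$$
\begin{aligned}
dc&=-db\cdot a-b\cdot da-\tfrac12f(da,a,a)\\
&=-c\cdot a+b\cdot Db
+\tfrac12\Big(f(Db,a,a)+b\cdot[a,a]-2(b\cdot a)\cdot a\Big)\\
&\qquad+\tfrac1{24}\Big(6f([a,a],a,a)-4f(a,a,a)\cdot a\Big).
\end{aligned}
$$

This is the third equation of (4), term by term, for the last four brackets of (2). These brackets take values in $\ker D$ because $dc$ does.

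Finally, $\ell_4$ can be nonzero. Take $V=\Bbbk^4$ with the zero bracket, $U=\Bbbk$ and $D=0$. Let $f$ be the determinant in the first three coordinates, and let $\alpha\cdot v$ be $\alpha$ times the fourth coordinate of $v$. Then (1) holds, and on the standard basis $\ell_4(e_1,e_2,e_3,e_4)=-4\cdot3!/4!=-1$. ∎

## 4. Dependence on the choices

This section is not needed for the theorem. In the language of Section 2, an L∞ isomorphism is an invertible degree-preserving substitution of forms for $a,b,c$ that intertwines the two derivations.

**Corollary.** *Fix the bracket on $V$ and the map $D$.*

1. *Any two choices in (1) give isomorphic L∞ algebras, by an isomorphism whose linear part is the identity.*
2. *For a suitable choice, all brackets with values in $X_2$ vanish. In particular $\ell_4=0$.*

*Proof.* For the first claim, let $(P,d)$ and $(P',d')$ come from two choices. By the first equality in (7), $P-P'$ takes values in $\ker D$. So we can define a substitution

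$$\phi:\ (a,b,c)\mapsto(a,\ b,\ c+P-P').$$

Its linear part is the identity, and its inverse is obtained by exchanging $P$ and $P'$. We have $\phi(d'a)=da$ and $\phi(d'b)=c+P=db$. The Leibniz rule then gives $\phi(d'P')=dP'$, so

$$\phi(d'c)=-dP'=d(c+P-P').$$

Hence $\phi d'=d\phi$.

For the second claim, choose a linear map $s:\operatorname{Im}D\to U$ with $Ds=\mathrm{id}$. Put $\alpha\cdot v=s[D\alpha,v]$ and $f=s\operatorname{Jac}$. Then $P$, and hence $dP$, takes values in $\operatorname{Im}s$. By Step 2, $dP$ also takes values in $\ker D$. Since $\operatorname{Im}s\cap\ker D=0$, we get $dc=0$. ∎

Uniqueness up to homotopy equivalence is known for much more general resolutions [8]; the point of the first claim is the explicit isomorphism. When $[\operatorname{Im}D,V]=0$, the fact that one can arrange $\ell_4=0$ is due to Markl; see [3, Theorem 1.2]. In a field theory the section $s$ need not be a local operator, so the second claim does not say that $\ell_4$ can be removed locally.

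## Appendix. Proof of the standard translation

**Infinite sums.** A monomial has finitely many factorizations, so multilinear operations on forms are well defined. A given monomial occurs in only finitely many of the $dt^i$, because its coefficient in $da$, $db$ or $dc$ is a vector and has finitely many nonzero coordinates. Together these facts show that each coefficient of $\sum_m w_m\,dm$ is a finite sum. Substitutions are well defined for the same reason. All identities may therefore be checked on monomials.

**Signs.** For homogeneous $w\in X$, give $wm$ the parity of $|w|+\deg m$. Then $x=a+b+c$ is odd. For a multilinear map $M$ on $X$, put

$$\widetilde M(w_1m_1,\dots,w_nm_n)=(-1)^{\sum_{p<q}(\deg m_p)|w_q|}\,M(w_1,\dots,w_n)\,m_1\cdots m_n .$$

This is extension of scalars with the Koszul sign rule. It respects graded permutations of the arguments, and insertion of one map into the first slot of another. In particular, if $M$ is graded antisymmetric, then $\widetilde M$ is symmetric in odd arguments.

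Put $Q(wm)=(-1)^{|w|}w\,dm$ and $\eta_k=(-1)^{k(k+1)/2}$. Then $Qx=da-db+dc$, and the equations (4) are the three components of

$$Qx=\sum_{k\ge1}\frac{\eta_k}{k!}\,\widetilde\ell_k(x,\dots,x). \tag{8}$$

With the arguments ordered as in (4), the tildes contribute no signs.

**The bijection.** Let $M$ be graded antisymmetric and $n$-linear. Each $e_it^i$ is odd, so all orderings of a nonzero monomial $t^{i_1}\cdots t^{i_n}$ contribute equally to $\widetilde M(x,\dots,x)$. Its coefficient is therefore a fixed nonzero integer times $M(e_{i_1},\dots,e_{i_n})$. The monomial is zero exactly when an even $e_i$ is repeated, which is exactly when graded antisymmetry forces this value of $M$ to vanish.

Hence $M\mapsto\widetilde M(x,\dots,x)$ is a bijection onto the $X$-valued formal sums of monomials with $n$ factors. The map $M$ has degree $n-2$ exactly when each $X_j$-component of this sum is a $(j+2)$-form. This proves the first assertion of the lemma.

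**The relations.** The Leibniz rule and graded antisymmetry give

$$Q\,\widetilde\ell_j(x,\dots,x)=(-1)^j\,j\;\widetilde\ell_j(Qx,x,\dots,x).$$

Also $(-1)^j\eta_j=\eta_{j-1}$, and $\eta_i\eta_{j-1}=(-1)^{i(j-1)}\eta_n$ when $i+j=n+1$. Applying $Q$ to (8) therefore gives

$$
Q^2x=\sum_{i,j\ge1}\frac{\eta_i\,\eta_{j-1}}{i!\,(j-1)!}\,
\widetilde\ell_j\big(\widetilde\ell_i(x,\dots,x),x,\dots,x\big)
=\sum_{n\ge1}\frac{\eta_n}{n!}\,\widetilde J_n(x,\dots,x).
$$

The last equality holds because there are $\binom ni$ unshuffles, and each has $\chi(\sigma)=1$ on odd arguments.

The left side is $d^2a+d^2b+d^2c$, with its three terms in different summands of $X$. On the right, the $n$-th term consists of monomials with $n$ factors, and $J_n$ is graded antisymmetric. By the bijection above, the right side vanishes if and only if every $J_n$ does. ∎
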